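\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\exptn}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Large deviations of heavy-tailed sample averages:\\ the cost of infinitely many big jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a full large deviation principle for the occupation measure and the jumps of a heavy-tailed sample average, and more generally of a stochastic approximation scheme, confined to a convex set. The rate function is the total cost of a diverging number of big jumps. It yields the persistence exponent under general tail dependence, and shows that this exponent is not determined by the limit measure of regular variation. When all directions are equally heavy, no confinement is needed and the rate function is a total variation norm. For the occupation measure of the sample average we then compute it in closed form.
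\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ centered random vectors in $\R^d$, and put $S_k=X_1+\dots+X_k$. Suppose for the moment that $X$ is regularly varying with index $\alpha>1$ and limit measure $\mu$, so that $\prob(X/t\in\cdot)/\prob(|X|>t)\to\mu$ away from the origin. The sample average $Y_k=S_k/k$ is the case $\gamma_k=1/k$, $b(y)=-y$ of the stochastic approximation scheme
\begin{equation}\label{eq:SA}
Y_k=Y_{k-1}+\gamma_k\big(b(Y_{k-1})+X_k\big),\qquad k\ge1 .
\end{equation}
On the clock $t_n=\gamma_1+\dots+\gamma_n$, such a scheme typically follows the equation $\dot y=b(y)$. We determine, on the logarithmic scale, the probability that it behaves differently during a positive fraction of the time $t_n$.

The basic example is persistence; see \cite{AS,BMS} for surveys. Let $A$ be compact and convex with non-empty interior $A^\circ$, and let $\tau_A=\inf\{k\ge1:Y_k\notin A\}$. For the sample average, with $0\notin A$ and $\prob(X\in A^\circ)>0$, Bhattacharya, Palmowski and Zwart \cite{BPZ} discovered that
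\begin{equation}\label{eq:BPZ}
\lim_{n\to\infty}\frac{\log\prob(\tau_A>n)}{(\log n)^2}=-\frac{\alpha-1}{2\log r^*},\qquad r^*=\max\{r:A\cap rA\ne\emptyset\},
\end{equation}
provided that the angular part of $\mu$ has a positive density. Their lower bound uses a path with about $\log n/\log r^*$ big jumps, and they named this mechanism the principle of infinitely many big jumps. They also treated $d=1$, and deduced a different formula for independent coordinates in a box.

This result raises two questions. The first is whether a general large deviation principle (LDP) stands behind it. The theory for heavy tails has progressed from one big jump \cite{HLMS} to any finite number of them, for random walks \cite{RBZ} and for recursions like \eqref{eq:SA} with a small constant step \cite{WR}. Weibullian and lognormal increments are treated in \cite{BBRZ,SR}. These sample-path results concern a bounded interval of clock time, and it is explained in \cite{BPZ} why the theory of \cite{RBZ} does not give \eqref{eq:BPZ}. Large times are considered in \cite{AAB}, for the position of a jump diffusion at a single time. The long-time theory of occupation measures \cite{DV} has small-noise versions for diffusions \cite{BGL,BZ}, and light-tailed stochastic approximations are studied in \cite{HLNW}. We know of no counterpart of the occupation measure results for small heavy-tailed noise.

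Theorem~\ref{thm:main} is such a counterpart. It is a full LDP, with a good rate function, for the occupation measure of \eqref{eq:SA} jointly with the empirical measure of its jumps, on the event $\{\tau_A>n\}$. It allows a nonlinear drift, dependent and anisotropic noise, and regularly varying, lognormal or (for steps decreasing more slowly than $1/k$) Weibullian tails. When all directions are equally heavy, Theorem~\ref{thm:free} removes the confinement. Under the assumptions of \eqref{eq:BPZ} on $X$, Theorem~\ref{thm:explicit} then gives an LDP at speed $(\log n)^2$ for the occupation measure of the sample average, with an explicit rate function.

The second question is what replaces $r^*$ under general tail dependence. Theorem~\ref{thm:exponent} identifies the persistence exponent with the value of a linear program, and with the least mean cost of a periodic jump strategy. The answer cannot be expressed through $\alpha$ and $\mu$. For Pareto coordinates joined by a Gaussian copula, $\mu$ does not depend on the correlation, but the exponent of a rectangle has a phase transition at correlation $1/(2\alpha-1)$. Beyond this point it depends on the rational approximations of the ratio of the logarithmic side lengths (Corollary~\ref{cor:copula}).

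The rate function is easy to guess. Near step $k$, one unit of clock time contains $1/\gamma_k$ steps. A jump of $Y$ by about $z$ therefore occurs in it with probability $\gamma_k^{-1}\prob(\gamma_kX\approx z)$, which we write as $e^{-w_kJ(z)}$. In the setting of \eqref{eq:BPZ}, $w_k=\log k$ and $J\equiv\alpha-1$. Between its jumps the process follows the flow at no cost. To maintain a given occupation measure, the jumps must return the mass which the flow carries away, and the rate is the sum of their costs. A jump at clock time $st_n$ has weight $w_k\approx s\log n$, and $\int_0^1s\,ds$ is the factor $1/2$ in \eqref{eq:BPZ}.

Our upper bound comes from an exponential supermartingale. It exists, in spite of the heavy tails, because the increments of its test function are dominated by $J$. For the lower bound we show that every admissible pair of measures can be approximated by periodic paths in $A^\circ$, using only the available jump directions and at no extra cost. Several ideas are borrowed. Pairing the occupation measure with the empirical flow is standard for Markov chains \cite{BFG}, and periodic approximation is used for diffusions in \cite{BGL}. Linear programming duality for long-run average control is developed in \cite{AK,GR}. Our smooth subsolutions are in the spirit of weak KAM theory \cite{FS}, and are built by Krylov's method of shaking the coefficients \cite{Kry}. The realization of each jump in a short time window follows \cite{BPZ}.

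Section~\ref{sec:main} states the results. Section~\ref{sec:proof} proves the upper and lower bounds of Theorem~\ref{thm:main}. Section~\ref{sec:rest} proves three auxiliary results used there, and then the other theorems.

\section{Main results}\label{sec:main}

Throughout, $b:\R^d\to\R^d$ is Lipschitz with constant $L$, and $\varphi_t$ is its flow. An \emph{arc} of duration $t>0$ is a curve $(\varphi_u(x))_{0\le u\le t}$. The set $A$ is compact and convex with non-empty interior, and $Y_0\in A$ is deterministic; for the sample average its value is irrelevant. The noise $(X_k)$ is adapted to a filtration $(\mathcal F_k)$, and $\prob_k,\exptn_k$ denote conditioning on $\mathcal F_k$. The first two assumptions describe the steps and the tails.

\begin{itemize}
\item[(A1)] The steps $\gamma_k>0$ are deterministic, $\gamma_k\to0$ and $t_n\to\infty$. The function $v$ is regularly varying with index $\beta\in[0,1)$, and $v(t)/\log\log t\to\infty$. The weights $w_k:=v(1/\gamma_k)$ satisfy $w_k\sim w(t_k)$, where $w$ is regularly varying with index $\kappa\ge0$.

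\item[(A2)] There are $c_0,t_*>0$ such that
\begin{equation}\label{eq:tail}
\prob_{k-1}(|X_k|>t)\le t^{-1}e^{-c_0v(t)},\qquad k\ge1,\ t\ge t_* .
\end{equation}
There is a lower semicontinuous $J:\R^d\setminus\{0\}\to(0,\infty]$ with
\begin{equation}\label{eq:J}
J(z)\ge c_0|z|^\beta,\qquad J(uz)\le u^\beta J(z)\quad(0<u\le1),
\end{equation}
such that the following holds uniformly over the sample space as $k\to\infty$. First, $\exptn_{k-1}X_k\to0$. Second, for each bounded Borel set $B$ with $0\notin\overline B$, the lower and upper limits of
\[
w_k^{-1}\log\big(\gamma_k^{-1}\prob_{k-1}(\gamma_kX_k\in B)\big)
\]
lie between $-\inf_{B^\circ}J$ and $-\inf_{\overline B}J$.
\end{itemize}
Let $\cC$ be the set of finite sums of vectors $z$ with $J(z)<\infty$, including the empty sum. It is a convex cone by \eqref{eq:J}. The other assumptions say that jumps can overcome the drift, that orbits in $A$ do not graze its boundary, and that survival is possible.
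\begin{itemize}
\item[(A3)] $-b(x)\in\cC^\circ$ for every $x\in A$.
\item[(A4)] Either $\beta>0$, or the set $y+\R\, b(y)$ meets $A^\circ$ for each point $y$ of each arc contained in $A$.
\item[(A5)] For some compact $K_0\subset A^\circ$, we have $\prob(\tau_A>m,\,Y_m\in K_0)>0$ for infinitely many $m$.
\end{itemize}

Put $A^{(2)}=\{(x,y)\in A^2:x\ne y\}$ and $s_k=t_k/t_n$. On $\{\tau_A>n\}$ we record the positions and the jumps by
\[
M_n=\frac1{t_n}\sum_{k=1}^n\gamma_k\,\delta_{(s_k,Y_{k-1})},\qquad
Q_n=\frac1{t_n}\sum_{k\le n:\,Y_k\ne Y_{k-1}}\delta_{(s_k,Y_{k-1},Y_k)} .
\]
We view $M_n$ as a probability measure on $[0,1]\times A$, with the weak topology. We view $Q_n$ as a Radon measure on $(0,1]\times A^{(2)}$, with the vague topology, which sees only macroscopic jumps. Under an integral sign, $J$ stands for $J(y-x)$.

Call a pair $(M,Q)$ \emph{balanced} if the first marginal of $M$ is Lebesgue measure, $\int s^\kappa J\,dQ<\infty$, and
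\begin{equation}\label{eq:balance}
\int b(x)\cdot\nabla f(s,x)\,dM+\int\big(f(s,y)-f(s,x)\big)\,dQ=0
\end{equation}
for all $f\in C_c^\infty((0,1]\times\R^d)$. Gradients and divergences always act on the space variable. The second integral converges because $|y-x|\le CJ(y-x)$ on $A^{(2)}$. The speed and the rate function are
\[
W_n=\sum_{k=1}^n\gamma_kw_k,\qquad
\cI(M,Q)=\begin{cases}(\kappa+1)\int s^\kappa J\,dQ&\text{if $(M,Q)$ is balanced},\\ \infty&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:main}
Assume {\rm(A1)--(A5)}. Then $\cI$ has compact level sets, and for every Borel set $\Gamma$ of pairs,
\begin{align*}
-\inf_{\Gamma^\circ}\cI&\le\liminf_{n\to\infty}\frac1{W_n}\log\prob\big(\tau_A>n,\ (M_n,Q_n)\in\Gamma\big)\\
&\le\limsup_{n\to\infty}\frac1{W_n}\log\prob\big(\tau_A>n,\ (M_n,Q_n)\in\Gamma\big)\le-\inf_{\overline\Gamma}\cI .
\end{align*}
\end{thm}

\begin{remark}\label{rem:examples}
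For polynomial tails take $v=\log$. If $X$ is centered and regularly varying and $\mu$ has full support, then $J\equiv\alpha-1$. This remains true if the noise is multiplied by a matrix function of $Y_{k-1}$ which is bounded and has a bounded inverse. Clipping $\gamma_kX_k$ at length $R$ makes $J$ infinite for $|z|>R$. Independent coordinates whose two tails are regularly varying with index $\alpha_i>1$ give $J(z)=\sum_{i:z_i\ne0}\alpha_i-1$. If $\gamma_k=1/k$, then $\kappa=1$ and $W_n\sim\frac12(\log n)^2$. If $\gamma_k=k^{-p}$ with $0<p<1$, then $\kappa=0$ and $W_n\sim\frac p{1-p}n^{1-p}\log n$.

Lognormal tails correspond to $v(t)=(\log t)^2$, which gives $W_n\sim\frac13(\log n)^3$ for the sample average. A rotation invariant $X$ with $\prob(|X|>t)=e^{-t^\beta}$ has $v(t)=t^\beta$ and $J(z)=|z|^\beta$. In this last case (A1) holds for $\gamma_k=k^{-p}$ with $p<1$, but not for $p=1$.

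For the sample average with $0\notin A$, (A3) says that $A\subset\cC^\circ$. Assumption (A4) holds when $\partial A$ contains no segment of a ray from the origin. This covers strictly convex sets, and polytopes with no facet hyperplane through the origin. By convexity, (A5) follows from $\prob(X\in A^\circ)>0$.
\end{remark}

To describe the persistence exponent we need time-independent versions of these objects. Let $\cB$ be the set of pairs $(\nu,q)$, with $\nu$ a probability measure on $A$ and $q$ a measure on $A^{(2)}$, such that $\int J\,dq<\infty$ and \eqref{eq:balance} holds for $(\nu,q)$ and all $f\in C^\infty(\R^d)$.

A \emph{path} $\xi$ is a finite, possibly empty, succession of arcs and of jumps $x\to x+z$ with $J(z)<\infty$. Several jumps may follow each other directly. The path lies in a set if all its arcs and all endpoints of its jumps do. Its duration $T(\xi)$ is the total duration of its arcs, and its cost $J(\xi)$ is the sum of $J(z)$ over its jumps. A \emph{loop} is a path of positive duration which ends where it starts.

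\begin{thm}\label{thm:exponent}
Assume {\rm(A1)--(A5)}. Then $W_n^{-1}\log\prob(\tau_A>n)\to-\lambda$, where
\begin{equation}\label{eq:lambda}
\lambda=\min_{(\nu,q)\in\cB}\int J\,dq=\inf_{\xi}\frac{J(\xi)}{T(\xi)}=\sup_f\,\min_{x\in A}\big(-b(x)\cdot\nabla f(x)\big)<\infty .
\end{equation}
Here $\xi$ runs over the loops in $A^\circ$, and $f$ over the smooth functions with $f(y)-f(x)\le J(y-x)$ on $A^{(2)}$. Conditionally on $\{\tau_A>n\}$, the pair $(M_n,Q_n)$ satisfies the LDP with rate function $\cI-\lambda$. If the minimizer $(\nu,q)$ is unique, the conditioned pair converges in probability to $(ds\otimes\nu,\,ds\otimes q)$.
\end{thm}

Thus, for sample averages with polynomial tails, the constant in \eqref{eq:BPZ} is in general $-\lambda/2$. Every loop gives an upper bound for $\lambda$, and every admissible $f$ gives a lower bound.

\subsection{Equally heavy directions}

Suppose that $\beta=0$ and $J\equiv c<\infty$. Let $T_A$ be the supremum of the durations of the arcs in $A^\circ$. A loop in $A^\circ$ with $N\ge1$ jumps has duration at most $NT_A$, and a loop without jumps forces $T_A=\infty$. Any arc can be closed by at most one jump. Hence $\lambda=c/T_A$.

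For the sample average, $T_A=\log r^*$. Indeed, if $x,r^*x\in A$ and $a\in A^\circ$, then the proportional vectors $(x+\eps a)/(1+\eps)$ and $r^*(x+\eps a)/(1+r^*\eps)$ lie in $A^\circ$. We recover \eqref{eq:BPZ}; a set violating (A4) is approximated from inside and outside by polytopes satisfying it.

In this case we can also let the process run freely. Let $\dot\R^d$ be the one-point compactification of $\R^d$. Mass at infinity is ignored in the distributional divergences below. For a finite measure $\nu$ on $\dot\R^d$ put
\[
D(\nu)=\tfrac12\|\dv(b\nu)\|\in[0,\infty],
\]
where $\|\cdot\|$ is the total variation norm.

\begin{thm}\label{thm:free}
Assume {\rm(A1)} and {\rm(A2)} with $\beta=0$ and $J\equiv c<\infty$, and let \eqref{eq:tail} hold for each $c_0<c$ with a suitable $t_*$. Suppose that $\prob(Y_m\in K_0)>0$ for some compact $K_0\subset\R^d$ and infinitely many $m$. Then $M_n$, as a probability measure on $[0,1]\times\dot\R^d$, satisfies the LDP with speed $W_n$ and good rate function
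\begin{equation}\label{eq:TV}
\frac{c(\kappa+1)}2\int s^\kappa\,d|\dv(bM)| .
\end{equation}
This is read as $\infty$ unless the first marginal of $M$ is Lebesgue measure and $\dv(bM)$ is a Radon measure on $(0,1]\times\R^d$. If $\kappa=0$, the second marginal of $M_n$ satisfies the LDP with rate function $cD$.
\end{thm}

For the sample average $\kappa=1$, so the order in which the mass is laid down matters. The optimal order can be found explicitly. Given a probability measure $\nu$ on $\dot\R^d$, let $\nu_0$ be its restriction to $\R^d\setminus\{0\}$. Use the coordinates $y=e^u\theta$ with $u\in\R$ and $|\theta|=1$, and let $\varsigma$ be the $\theta$-marginal of $\nu_0$. If $\nu_0$ has no density with respect to $du\,\varsigma(d\theta)$, put $I(\nu)=\infty$.

Otherwise let $\rho(u,\theta)$ be the density. A \emph{chord} at $(\theta,h)$, where $h>0$, is a maximal open interval on which $\rho(\cdot,\theta)>h$ almost everywhere. Let $\ell(u,\theta,h)$ be the length of the chord at $(\theta,h)$ which contains $u$, or $0$ if there is none. Let $\pi$ be the image under $\ell$ of the measure $du\,\varsigma(d\theta)\,dh$ on $\{0<h<\rho(u,\theta)\}$. Thus $\pi$ is the distribution of the horizontal width of the region under the graph of $\rho$. Put
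\begin{equation}\label{eq:I}
I(\nu)=\frac{\alpha-1}2\iint\frac{\pi(d\ell)\,\pi(d\ell')}{\max(\ell,\ell')} .
\end{equation}

\begin{thm}\label{thm:explicit}
Let $X$ be centered and regularly varying with index $\alpha>1$, and let $\mu$ have full support. Then
\[
L_n=\Big(\sum_{k=1}^n\frac1k\Big)^{-1}\sum_{k=1}^n\frac1k\,\delta_{S_k/k}
\]
satisfies the LDP on the probability measures on $\dot\R^d$, with speed $(\log n)^2$ and good rate function $I$. In particular, if $0\notin A$ and $0<p<1$, then
\begin{equation}\label{eq:fraction}
\lim_{n\to\infty}\frac{\log\prob(L_n(A)\ge p)}{(\log n)^2}=-p^2\,\frac{\alpha-1}{2\log r^*}.
\end{equation}
\end{thm}

\subsection{Hidden regular variation}

Let $(Z_1,Z_2)$ be a standard Gaussian pair with correlation $\varrho\in[0,1)$, and let $\overline\Phi$ be the standard normal tail. Let $X$ have the centered Pareto coordinates $\overline\Phi(Z_i)^{-1/\alpha}-\alpha/(\alpha-1)$, where $\alpha>1$. For all these $\varrho$ the limit measure $\mu$ is the same, and it is carried by the axes. The dependence appears only as hidden regular variation \cite{Res}.

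\begin{cor}\label{cor:copula}
Let $A=[a_1,a_1e^{\ell_1}]\times[a_2,a_2e^{\ell_2}]$ with $a_i,\ell_i>0$, and put $\Delta=\big(\frac{2\alpha\varrho}{1+\varrho}-1\big)^+$. For the sample average of copies of $X$,
\begin{equation}\label{eq:copula}
\lim_{n\to\infty}\frac{\log\prob(\tau_A>n)}{(\log n)^2}=-\frac12\,\inf_{t>0}\frac{(\alpha-1)\big(\lceil t/\ell_1\rceil+\lceil t/\ell_2\rceil\big)-\Delta}{t}.
\end{equation}
If $\varrho\le1/(2\alpha-1)$, the infimum is $(\alpha-1)(1/\ell_1+1/\ell_2)$, as for independent coordinates. If $\varrho>1/(2\alpha-1)$, it is strictly smaller and is attained.
\end{cor}

In the second regime it pays to synchronize the coordinates. They jump $\lceil t/\ell_1\rceil$ and $\lceil t/\ell_2\rceil$ times per period $t$, and share one of these jumps. The problem \eqref{eq:lambda} is here a joint replenishment problem of inventory theory; compare \cite{AK}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

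The letter $C$ denotes constants which may change from line to line. We use Potter's bounds, Karamata's theorem and the uniform convergence theorem for regularly varying functions \cite{BGT}. By the last two and (A1), for each $\underline s>0$,
\begin{equation}\label{eq:weights}
\max_{k\le n:\,s_k\ge\underline s}\Big|\frac{w_k}{w_n}-s_k^\kappa\Big|\to0,\qquad W_n\sim\frac{t_nw_n}{\kappa+1}.
\end{equation}
Since $v(t)/\log\log t\to\infty$, the function $t^{-1}e^{-av(t)}$ is integrable at infinity for every $a>0$. In particular, by \eqref{eq:tail}, the conditional laws of the $X_k$ are uniformly integrable. Functions with compact support in $A^{(2)}$ are extended by zero to the diagonal.

\subsection{Upper bound}\label{sec:upper}

\noindent\textbf{Step 1.} (Dual form of the rate function.)
Call $f\in C_c^\infty((0,1]\times\R^d)$ and $g\in C_c((0,1]\times A^{(2)})$ an \emph{admissible} pair if
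\[
H(s,x,y):=f(s,y)-f(s,x)+g(s,x,y)<s^\kappa J(y-x)\quad\text{on }(0,1]\times A^{(2)} .
\]
Define the continuous functional $F_{f,g}(M,Q)=\int g\,dQ-\int b\cdot\nabla f\,dM$. We claim that, if the first marginal of $M$ is Lebesgue measure, then
\begin{equation}\label{eq:dual}
\cI(M,Q)=(\kappa+1)\sup_{(f,g)\text{ admissible}}F_{f,g}(M,Q).
\end{equation}
For a balanced pair, $F_{f,g}=\int H\,dQ\le\int s^\kappa J\,dQ$. For any pair, the supremum over $g$ with $f=0$ equals $\int s^\kappa J\,dQ$, because $J$ is positive and lower semicontinuous.

It remains to treat the case where this integral is finite but \eqref{eq:balance} fails for some $f$. Let $\chi_\delta:[0,\infty)\to[0,1]$ be continuous, zero near $0$, and equal to $1$ on $[\delta,\infty)$. Put $g=-\chi_\delta(|y-x|)(f(s,y)-f(s,x))$. Then $|H|\le C|y-x|\mathbf 1\{|y-x|\le\delta\}$, and $H=0$ for small $s$. By \eqref{eq:J} and $\beta<1$, the pair $(f,g)$ is admissible for small $\delta$. As $\delta\to0$, $F_{f,g}$ tends to minus the left side of \eqref{eq:balance}. Replacing $f$ by its real multiples shows that the supremum is infinite. This proves \eqref{eq:dual}.

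Hence $\cI$ is lower semicontinuous. On a level set of $\cI$, the mass of $Q$ on each compact set is bounded. So the level sets are compact.

\medskip
\noindent\textbf{Step 2.} (Estimate for one step.)
Fix an admissible pair, vanishing for $s\le\underline s$. We show that, as $n\to\infty$, uniformly in $k\le n$ and on $\{Y_{k-1}\in A\}$,
\begin{equation}\label{eq:onestep}
\exptn_{k-1}\big[e^{w_nH(s_k,Y_{k-1},Y_k)};\,Y_k\in A\big]\le\exp\Big\{\gamma_kw_n\big((b\cdot\nabla f)(s_k,Y_{k-1})+o(1)\big)\Big\}.
\end{equation}
This is trivial if $s_k\le\underline s$. Otherwise write $s,\gamma,X,x,y$ for $s_k,\gamma_k,X_k,Y_{k-1},Y_k$, and put $h=\gamma w_n$. By \eqref{eq:weights}, $h\le C\gamma v(1/\gamma)\to0$. We split according to whether $\gamma|X|\le\delta$, where $\delta>0$ is small and fixed.

On $\{\gamma|X|\le\delta\}$ we have $|y-x|\le2\delta$, so $g$ does not contribute. We drop the restriction $y\in A$ and put $U=w_n(f(s,y)-f(s,x))$ and $Z=b(x)+X$. Then
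\[
|U|\le Ch\max(1,|X|),\qquad |U-h\,Z\cdot\nabla f(s,x)|\le Ch|Z|\min(1,\gamma|Z|),
\]
with $C$ independent of $\delta$. Uniform integrability and $\exptn_{k-1}X\to0$ give
\[
\exptn_{k-1}[U;\gamma|X|\le\delta]=h\big(b(x)\cdot\nabla f(s,x)+o(1)\big).
\]
With $\psi(u)=e^u-1-u$ we have $e^U\le1+U+\psi(Ch)+\psi(Ch|X|)$. Here $\psi(Ch)=o(h)$, and
\begin{equation}\label{eq:psi}
\exptn_{k-1}\big[\psi(Ch|X|);\gamma|X|\le\delta\big]\le Ch\int_0^{\delta/\gamma}(e^{Cht}-1)\,\prob_{k-1}(|X|>t)\,dt .
\end{equation}
Fix $\beta'\in(\beta,1)$. By Potter's bounds there is $t'\ge t_*$ such that, for $t'\le t\le\delta/\gamma$,
\[
Cht\le C'\gamma t\,v(1/\gamma)\le2C'(\gamma t)^{1-\beta'}v(t)\le\tfrac12c_0v(t),
\]
provided that $\delta$ is small enough. On this range the integrand in \eqref{eq:psi} is at most $t^{-1}e^{-c_0v(t)/2}$, which is integrable. It also tends to zero uniformly on bounded intervals. So \eqref{eq:psi} is $o(h)$, and the event $\{\gamma|X|\le\delta\}$ contributes at most $1+h(b\cdot\nabla f+o(1))$.

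On $\{\gamma|X|>\delta,\ y\in A\}$, the vector $\gamma X=y-x+O(\gamma)$ lies in a fixed compact set which does not contain $0$. Define
\[
\overline H(z)=\max\big\{u^{-\kappa}H(u,x',y'):\ \underline s\le u\le1,\ x',y'\in A,\ y'-x'=z\big\},\qquad\max\emptyset=-\infty .
\]
This function is upper semicontinuous, and $\overline H(z)<J(z)$ for $z\ne0$. We can therefore cover the compact set by finitely many closed balls $B\not\ni0$, each with real numbers $a<a'$ such that $\overline H<a$ on a neighbourhood of $B$ and $\inf_BJ>a'$. By (A2) and \eqref{eq:weights}, the event $\{\gamma X\in B\}$ contributes at most
\[
e^{w_ns^\kappa a}\,\gamma e^{-w_ka'}=\gamma e^{-w_k(a'-a+o(1))}=o(h).
\]
Adding the contributions and using $1+u\le e^u$ proves \eqref{eq:onestep}.

\medskip
\noindent\textbf{Step 3.} (Iteration.)
Since $f$ is bounded and Lipschitz in $s$, summation by parts shows that $\sum_{k\le n}(f(s_k,Y_k)-f(s_k,Y_{k-1}))$ is bounded by a constant. Thus, on $\{\tau_A>n\}$,
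\[
t_nF_{f,g}(M_n,Q_n)=\sum_{k=1}^n\Big(H(s_k,Y_{k-1},Y_k)-\gamma_k(b\cdot\nabla f)(s_k,Y_{k-1})\Big)+O(1).
\]
Successive conditioning and \eqref{eq:onestep} yield
\begin{equation}\label{eq:expmoment}
\exptn\big[\exp\{t_nw_nF_{f,g}(M_n,Q_n)\};\ \tau_A>n\big]\le e^{o(W_n)} .
\end{equation}
Fix a pair $(M,Q)$ and a real number $a<\cI(M,Q)$. Suppose that the first marginal of $M$ is Lebesgue measure. By \eqref{eq:dual}, \eqref{eq:weights}, \eqref{eq:expmoment} and Markov's inequality, $(M,Q)$ has a neighbourhood $\Gamma$ with
\[
\prob(\tau_A>n,\ (M_n,Q_n)\in\Gamma)\le e^{-(a+o(1))W_n}.
\]
For other $M$ the same holds trivially, because the first marginal of $M_n$ is deterministic and tends to Lebesgue measure. A finite covering gives the upper bound for compact sets.

\medskip
\noindent\textbf{Step 4.} (Exponential tightness.)
Choose admissible pairs $(0,g_j)$, $j\ge1$, with $g_j\ge0$, such that the sets $\{g_j>0\}$ cover $(0,1]\times A^{(2)}$. For $n\ge n_j$, say, the left side of \eqref{eq:expmoment} for $(0,g_j)$ is at most $e^{t_nw_n}$. Given $R>0$, choose $R_j\ge R+j+1$ which also exceeds $n\max g_j/t_n$ for all $n<n_j$. Then, for all $j$ and all large $n$,
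\[
\prob\Big(\tau_A>n,\ \int g_j\,dQ_n>R_j\Big)\le e^{-(R+j)t_nw_n},
\]
the event being empty if $n<n_j$. The set $\{(M,Q):\int g_j\,dQ\le R_j\text{ for all }j\}$ is compact. Summing over $j$ proves exponential tightness, which extends the upper bound to closed sets \cite[Lemma 1.2.18]{DZ}.

\subsection{Lower bound}\label{sec:lower}

\noindent\textbf{Strategy of the proof.}
We first replace a balanced pair by one which is generated by a single loop on each of finitely many time intervals. We then make the process run through these loops in long blocks. Each block begins by correcting the error left by the previous one, at a cost which is small compared with its length.

For a path $\xi$, let $m_\xi$ be the occupation measure of its arcs, and let $q_\xi$ be the sum of $\delta_{(x,y)}$ over its jumps $x\to y$. If $\xi$ is a loop in $A$, then \emph{its pair} $(m_\xi/T(\xi),q_\xi/T(\xi))$ belongs to $\cB$, since the increments of a smooth function along $\xi$ add up to zero. We give $\cB$ the product of the weak and vague topologies. A \emph{test} is a pair $(V,g)\in C(A)\times C_c(A^{(2)})$. The next three results are proved in Subsection~\ref{sec:aux}.

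\begin{lemma}\label{lem:steer}
Assume {\rm(A3)}. There are $C,r_0>0$ with the following property. If $x\in A$, $0<r\le r_0$ and $|x'-x|\le r$, then some path from $x$ to $x'$ stays within distance $Cr$ of $x$, has duration in $(0,Cr]$, and has cost at most $Cr^\beta$. Consequently, any two points of a compact set $K\subset A^\circ$ are joined by a path in $A^\circ$ of positive duration, with duration and cost bounded in terms of $K$.
\end{lemma}

\begin{propn}\label{prop:loops}
Assume {\rm(A3)} and let $(\nu,q)\in\cB$. Suppose that {\rm(A4)} holds, or that $\nu$ and $q$ are carried by $K$ and $K^2$ for some compact $K\subset A^\circ$. Then, for every $\eps>0$, every neighbourhood of $(\nu,q)$ contains the pair of a loop $\xi$ in $A^\circ$ with $J(\xi)/T(\xi)\le\int J\,dq+\eps$.
\end{propn}

\begin{lemma}\label{lem:track}
Assume {\rm(A1)} and {\rm(A2)}. Fix a path $\xi$ in $A^\circ$ from $x$ to $x'$ with $T(\xi)>0$, finitely many tests, and $\eps>0$. There is $r>0$, and for each large $m$ there is an index $m'>m$ with $|t_{m'}-t_m-T(\xi)|<\eps$, with the following property. On $\{|Y_m-x|<r\}$, with $\prob_m$-probability at least $e^{-w_m(J(\xi)+\eps)}$, we have $Y_m,\dots,Y_{m'}\in A^\circ$, $|Y_{m'}-x'|<\eps$, and, for each of the tests,
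\[
\Big|\sum_{m<k\le m'}\big(\gamma_kV(Y_{k-1})+g(Y_{k-1},Y_k)\big)-\int V\,dm_\xi-\int g\,dq_\xi\Big|<\eps .
\]
\end{lemma}

\noindent\textbf{Step 1.} (Reduction to loops.)
Let $(M,Q)$ be balanced. Apply \eqref{eq:balance} to products $\chi(s)f(x)$. For fixed $f$, it says that a certain signed Radon measure on $(0,1]$ vanishes. Hence
\begin{equation}\label{eq:average}
\big(M(E\times\cdot)/|E|,\ Q(E\times\cdot)/|E|\big)\in\cB
\end{equation}
for every interval $E\subset(0,1]$ of length $|E|>0$ which is bounded away from $0$.

Let $E_j=((j-1)/N,j/N]$. For $2\le j\le N$, let $(\nu_j,q_j)$ be the pair \eqref{eq:average} for $E_j$. Let $(\nu_1,q_1)$ be the pair of a fixed loop, which exists by Lemma~\ref{lem:steer}. The pair
\begin{equation}\label{eq:piecewise}
\Big(\sum_{j=1}^N\mathbf 1_{E_j}(s)\,ds\otimes\nu_j,\ \sum_{j=1}^N\mathbf 1_{E_j}(s)\,ds\otimes q_j\Big)
\end{equation}
is balanced, and tends to $(M,Q)$ as $N\to\infty$. Its rate is at most
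\[
(\kappa+1)\int_{s>1/N}(s+1/N)^\kappa J\,dQ+o(1),
\]
which tends to $\cI(M,Q)$ by dominated convergence. By Proposition~\ref{prop:loops}, we may thus assume that $(M,Q)$ has the form \eqref{eq:piecewise}, where $(\nu_j,q_j)$ is the pair of a loop $\xi_j$ in $A^\circ$. Put $\lambda_j=J(\xi_j)/T(\xi_j)$.

The two topologies are generated by the integrals of products $\chi(s)V(x)$ and $\chi(s)g(x,y)$ of continuous functions of compact support. It is therefore enough to bound from below the probability of a neighbourhood $\Gamma$ of $(M,Q)$ defined by finitely many such integrals. We use the corresponding tests $(V,0)$, $(0,g)$ and $(0,|g|)$.

\medskip
\noindent\textbf{Step 2.} (Construction of the blocks.)
Fix $\eps>0$. Let $K_1\subset A^\circ$ be a compact neighbourhood of $K_0$ and of the starting points of the $\xi_j$. For $y\in K_1$, let $\xi_{j,y}$ be the path which goes from $y$ to the start of $\xi_j$ as in Lemma~\ref{lem:steer}, and then runs $R$ times through $\xi_j$. The first part has bounded duration and cost, and so by \eqref{eq:J} it has bounded test integrals. Choose $R$ so large that, per unit of duration, the cost and the test integrals of each $\xi_{j,y}$ differ from those of $\xi_j$ by less than $\eps/2$.

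Apply Lemma~\ref{lem:track} to each $\xi_{j,y}$ with a sufficiently small error. For each $j$, finitely many of the resulting balls around the points $y$ cover $K_1$. We obtain an index $m_0$ and, for $k\ge m_0$ and $Y_k\in K_1$, a \emph{block of type $j$} starting at $k$. Its clock length $\ell$ is $\mathcal F_k$-measurable and bounded by a constant. With $\prob_k$-probability at least
\begin{equation}\label{eq:block}
\exp\{-w_k\ell(\lambda_j+\eps)\}
\end{equation}
the block \emph{succeeds}. This means that $Y$ stays in $A^\circ$ and ends in $K_1$, and that the test sums divided by $\ell$ are within $\eps$ of the corresponding integrals against $(\nu_j,q_j)$.

\medskip
\noindent\textbf{Step 3.} (Concatenation.)
By (A5), fix $m\ge m_0$ with $\prob(\tau_A>m,Y_m\in K_0)>0$. On this event, run consecutive blocks from $m$ until the index $n$ is reached or passed. A block starting at $k$ is given the type $j$ for which $s_k\in E_j$.

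Suppose that all blocks succeed. Then $\tau_A>n$. Over one block, $s_k$ varies by $O(1/t_n)$ and the sum of $|g|$ is bounded. Hence each of the integrals defining $\Gamma$ differs by at most $C\eps+o(1)$ between $(M_n,Q_n)$ and $(M,Q)$, where $C$ depends only on the functions $\chi$. So $(M_n,Q_n)\in\Gamma$ if $\eps$ is small and $n$ is large.

By (A1), $w_k\ell$ is asymptotic, as $k\to\infty$, to the sum of $\gamma_iw_i$ over the block. By \eqref{eq:weights}, along every successful history the product of the bounds \eqref{eq:block} is at least
\[
\exp\Big\{-W_n\Big((\kappa+1)\sum_{j=1}^N(\lambda_j+\eps)\int_{E_j}s^\kappa ds+o(1)\Big)\Big\}=e^{-W_n(\cI(M,Q)+\eps+o(1))},
\]
with a deterministic $o(1)$. By successive conditioning, the indicator that all blocks succeed, divided by the product of their bounds, has $\prob_m$-expectation at least one. The last display is therefore a lower bound for the conditional probability that all blocks succeed. Letting $\eps\to0$ completes the proof. \qed

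\section{Remaining proofs}\label{sec:rest}

Subsection~\ref{sec:aux} proves the three results used in Subsection~\ref{sec:lower}. The later subsections derive the other statements of Section~\ref{sec:main}.

\subsection{Proofs of auxiliary results}\label{sec:aux}

\begin{proof}[\bf Proof of Lemma \ref{lem:steer}]
By (A3), the compact set $\{-b(x)+e:x\in A,\ |e|\le2a\}$ lies in $\cC^\circ$ for some $a>0$. Cover it by finitely many simplices with vertices in $\cC$, and write each vertex as a sum of vectors of finite cost. This gives a list $z_1,\dots,z_l$ with $J(z_i)<\infty$ such that each point of the compact set equals $\sum_iu_iz_i$ for some $u_i\in[0,1]$.

Follow the flow from $x$ for the time $t=r/a$. If $r_0$ is small, then $t\le1$ and
\[
(x'-\varphi_t(x))/t=-b(x)+e,\qquad|e|\le a+Ct\le2a .
\]
So $x'$ is reached from $\varphi_t(x)$ by the non-zero jumps among $tu_1z_1,\dots,tu_lz_l$. By \eqref{eq:J} they cost at most $t^\beta\sum_iJ(z_i)$. For the last assertion, subdivide the segment between the two points, which lies in the compact subset $\operatorname{conv}K$ of $A^\circ$.
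\end{proof}

We prove Proposition~\ref{prop:loops} by a separation argument, which needs two lemmas. In both, (A3) holds, and either $K=A$ and (A4) holds, or $K$ is a compact subset of $A^\circ$.

Fix a test $(V,g)$. Extend $V$ and $g$ to continuous functions of compact support on $\R^d$ and $\R^{2d}$, in such a way that $g(x,y)=0$ for $|y-x|\le r_g$, where $r_g>0$. A \emph{$\delta$-path} is defined like a path, with two changes. It lies in the open $\delta$-neighbourhood of $K$, and its arcs are $C^1$ curves with $|\dot y-b(y)|<\delta$. Define the \emph{gain} and the \emph{size} of a path or $\delta$-path by
\[
G(\xi)=\int V\,dm_\xi+\int g\,dq_\xi-J(\xi),\qquad\|\xi\|=T(\xi)+J(\xi).
\]
Both are additive under concatenation. A jump longer than $r_g$ costs at least $c_0r_g^\beta$, so $|G(\xi)|\le C\|\xi\|$.

\begin{lemma}\label{lem:apriori}
Suppose that $G\le0$ on all loops in $A^\circ$. Then for each $\eps>0$ there are $\delta>0$ and $C_\eps$ such that every $\delta$-path satisfies
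\begin{equation}\label{eq:apriori}
G(\xi)\le C_\eps+\eps\|\xi\| .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} (Closing a path.)
Consider the paths in $A^\circ$ whose endpoints lie in a fixed compact subset of $A^\circ$. By Lemma~\ref{lem:steer}, each can be completed to a loop in $A^\circ$ by a path of bounded size. So their gains are bounded above.

\smallskip
\noindent\textbf{Step 2.} (Shrinking a path.)
We show that, for suitable $\delta$ and $C_\eps$, all $\delta$-paths satisfy
\begin{equation}\label{eq:shrink}
G(\xi)\le C_\eps+\eps\|\xi\|+C_1\mathbf 1\{\beta=0\}\,T(\xi),
\end{equation}
where $C_1$ does not depend on $\eps$. Let $A$ contain the closed ball with centre $a$ and radius $r$. For small $\eta>0$ put $\Psi(x)=(1-\eta)x+\eta a$ and $\delta=\eta r/2$. If $\xi$ is a $\delta$-path, then by convexity $\Psi(\xi)$ keeps distance at least $\eta r/2$ from the complement of $A$. Its arcs satisfy $|\dot y-b(y)|\le C\eta$. Its jumps are those of $\xi$ multiplied by $1-\eta$, so by \eqref{eq:J} they cost no more.

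Cut $\Psi(\xi)$ into at most $1+T(\xi)/\vartheta$ pieces of duration at most $\vartheta\le1$. Replace each piece by the true path which has the same starting point and makes the same jumps at the same times. By Gronwall's inequality the two differ by at most $C\eta\vartheta$, however many jumps there are. Then return to the endpoint of the piece by Lemma~\ref{lem:steer}. This return stays within distance $C\eta\vartheta$ of that endpoint and has size at most $C\eta^\beta$.

Fix $\vartheta$, independently of $\eta$, so small that the resulting path $\xi'$ stays within distance $\eta r/4$ of $\Psi(\xi)$. By Step 1, $G(\xi')\le C_\eta$. The functions $V$ and $g$ are uniformly continuous. Jumps of $\xi$ of length at most $r_g$ contribute to the $g$-integral neither before nor after the modification, and there are at most $CJ(\xi)$ other jumps. Therefore
\[
G(\xi)\le C_\eta+\omega(\eta)\|\xi\|+C\eta^\beta\big(1+T(\xi)/\vartheta\big),
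\]
where $\omega(\eta)\to0$ as $\eta\to0$. This proves \eqref{eq:shrink}, and with it the lemma for $\beta>0$. From now on $\beta=0$, so that $\xi$ has at most $J(\xi)/c_0$ jumps.

\smallskip
\noindent\textbf{Step 3.} (Moving a path off the boundary.)
In this step $K=A$ and (A4) holds. An arc in $A$ lies in $A^\circ$ except possibly at its first and last instants. Indeed, at a boundary point $y$ visited in between, $b(y)$ would be parallel to a supporting hyperplane at $y$, contrary to (A4).

Call a path $\xi$ in $A$ from $x\in A^\circ$ to $x'\in A^\circ$ \emph{stable} if the following holds for every $\eps'>0. Each point close enough to $x$ is the start of a path in $A^\circ$ which ends within $\eps'$ of $x'$ and has gain at least $G(\xi)-\eps'$. Concatenations of stable paths are stable. It suffices to check the definition at the point $x$ itself, because a path in $A^\circ$ can be restarted from a nearby point with the same durations and jump vectors.

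We claim that a path in $A$ is stable if its endpoints lie in $A^\circ$ and it begins and ends with an arc. Merge consecutive arcs, and cut each arc at its midpoint. Apart from arcs in $A^\circ$, each piece then consists of an arc, jumps $x_0\to x_1\to\dots\to x_l$, and another arc. The two arcs lie in $A^\circ$ except possibly at $x_0$ and $x_l$. There are $u,u'>0$ with
\[
a:=x_0-u\,b(x_0)\in A^\circ,\qquad x_l+u'b(x_l)\in A^\circ .
\]
This is clear at interior points. At boundary points it follows from (A4). The signs are forced because an outer normal $\mathbf n$ satisfies $\mathbf n\cdot b\ge0$ where an arc in $A$ ends, and $\mathbf n\cdot b\le0$ where one begins.

For small $\eta>0$, stop the first arc a time $\eta u$ early. It then ends at $(1-\eta)x_0+\eta a_\eta$, where $a_\eta\to a$ as $\eta\to0$. Make the jumps $(1-\eta)(x_i-x_{i-1})$, which cost no more than the original ones. They visit the points $(1-\eta)x_i+\eta a_\eta\in A^\circ$. Finally, follow the flow for the duration of the second arc.

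For $y\in\partial A$ near $x_l$ we have $y+u'b(y)\in A^\circ$, so $\mathbf n\cdot b(y)<0$ for every outer normal at $y$. No orbit can therefore reach such a point $y$ from inside. Hence the last arc stays in $A^\circ$ for a short time independent of $\eta$. It stays there afterwards by continuity of the flow, if $\eta$ is small. As $\eta\to0$, the endpoint and the test integrals converge to the original ones. The claim follows.

\smallskip
\noindent\textbf{Step 4.} (True paths.)
We prove \eqref{eq:apriori} for paths in $K$. If $K\subset A^\circ$, this is Step 1. Otherwise put $\eta=\eps c_0/(2C_1)$, merge consecutive arcs, and call an arc \emph{long} if its duration is at least $2\eta$. A path without long arcs has $T(\xi)\le2\eta(1+J(\xi)/c_0)$. By \eqref{eq:shrink}, it satisfies $G(\xi)\le C_\eps+2\eps\|\xi\|$.

Cut any other path at time $\eta$ after the start of its first long arc, and at time $\eta$ before the end of its last long arc. The two outer parts have no long arcs. The middle part is empty or stable, and its endpoints lie in
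\[
\{x:\varphi_t(x)\in A\text{ for all }|t|\le\eta\},
\]
which is a compact subset of $A^\circ$. By Steps 1 and 3, its gain is bounded by a constant depending only on $\eta$. As $\eps$ is arbitrary, \eqref{eq:apriori} holds for paths in $K$.

\smallskip
\noindent\textbf{Step 5.} (Approximate paths.)
Let $C_\eps$ be as in Step 4, and fix an integer $R$. We claim that, for small $\delta$, every $\delta$-path with duration at most $R$ and at most $R$ jumps satisfies $G(\xi)-\eps\|\xi\|\le C_\eps+1$.

If not, take counterexamples with $\delta\to0$. Their costs are bounded, since the other terms of $G$ are. Along a subsequence, the number of jumps is constant, and the starting points, durations, jump times and jump vectors converge. By Gronwall's inequality the parts between the jumps converge to arcs or points. Delete the jumps which tend to zero; they do not contribute to the $g$-integral, and their costs are positive. By lower semicontinuity of $J$, the limit is a path in $K$ with $G-\eps\|\cdot\|\ge C_\eps+1$. This contradicts Step 4.

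Any $\delta$-path splits into at most $1+(T(\xi)+J(\xi)/c_0)/R$ such pieces. For large $R$ this gives $G(\xi)\le C_\eps+1+2\eps\|\xi\|$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:sub}
Suppose that $G\le0$ on all loops in $A^\circ$. Then for each $\eps>0$ there is $f\in C^\infty(\R^d)$ such that, for all $x\in K$ and $y\in K\setminus\{x\}$,
\[
V(x)+b(x)\cdot\nabla f(x)\le2\eps,\qquad f(y)-f(x)+g(x,y)\le(1+2\eps)J(y-x).
\]
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:apriori}. For $x$ in the open $\delta$-neighbourhood of $K$, let $U(x)$ be the supremum of $G(\xi)-\eps\|\xi\|$ over the $\delta$-paths starting at $x$. Put $U=0$ elsewhere. Then $0\le U\le C_\eps$. Small translates of a $\delta$-path are $\delta$-paths, so $U$ is lower semicontinuous, and hence measurable.

Let $|e|\le r<\delta/(1+L)$, and let $x\ne y$ be points of $K$. If $J(y-x)<\infty$, the jump $x+e\to y+e$ is a $\delta$-path. The curve $(\varphi_u(x)+e)_{0\le u\le t}$ is a $\delta$-path for small $t$, uniformly in $e$. Placing these in front of an arbitrary $\delta$-path gives
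\begin{align*}
U(y+e)-U(x+e)+g(x+e,y+e)&\le(1+\eps)J(y-x),\\
U(\varphi_t(x)+e)-U(x+e)+\int_0^tV(\varphi_u(x)+e)\,du&\le\eps t .
\end{align*}
Choose $r$ so small that $|V(x+e)-V(x)|\le\eps$ and $|g(x+e,y+e)-g(x,y)|\le\eps J(y-x)$. The latter is possible because both values of $g$ vanish if $|y-x|\le r_g$.

Let $f(x)=\int U(x+e)\phi(e)\,de$, where $\phi$ is a smooth probability density supported in $\{|e|\le r\}$. Integrate both inequalities against $\phi$. Then divide the second one by $t$ and let $t\to0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:loops}]
Fix tests $(V_i,g_i)$, $1\le i\le l$. Let $\mathcal L\subset\R^{l+1}$ be the closure of the set of vectors
\[
\bigg(\Big(\frac{\int V_i\,dm_\xi+\int g_i\,dq_\xi}{T(\xi)}\Big)_{i\le l},\ a\bigg),\qquad\xi\text{ a loop in }A^\circ,\quad a\ge\frac{J(\xi)}{T(\xi)} .
\]
Two loops can be repeated any numbers of times and joined into one loop by two fixed paths from Lemma~\ref{lem:steer}. Hence $\mathcal L$ is convex, and it is non-empty. We must show that it contains the vector with entries $\int V_i\,d\nu+\int g_i\,dq$ and last entry $\int J\,dq$.

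If it does not, strict separation gives a test $(V,g)$ and a number $\vartheta\ge0$ such that
\[
\int V\,dm_\xi+\int g\,dq_\xi\le\vartheta J(\xi)\ \text{ for all loops in }A^\circ,\qquad\int V\,d\nu+\int g\,dq>\vartheta\int J\,dq .
\]
Here an additive constant has been absorbed into $V$. Both inequalities persist if $\vartheta$ is slightly increased, so after scaling we may take $\vartheta=1$. Lemma~\ref{lem:sub} now applies. Integrate its two inequalities against $\nu$ and $q$, and add them. The terms with $f$ cancel because $(\nu,q)\in\cB$, and we are left with
\[
\int V\,d\nu+\int g\,dq\le2\eps+(1+2\eps)\int J\,dq .
\]
For small $\eps$ this is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:track}]
Fix a small $\eta>0$, less than a third of the length of each jump of $\xi$. Call an interval of indices $(i,j]$ \emph{quiet} if $|\sum_{i<k\le l}\gamma_kX_k|\le\eta$ for all $l\in(i,j]$.

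If $t_j-t_i$ is bounded and $i$ is large, the interval is quiet with $\prob_i$-probability at least $1/2$. To see this, let $X_k'$ be $X_k\mathbf 1\{|X_k|\le R\}$ minus its conditional mean. By uniform integrability and $\exptn_{k-1}X_k\to0$, the sum $\sum_{i<k\le j}\gamma_k\exptn_i|X_k-X_k'|$ is as small as we like if $R$ and $i$ are large. For fixed $R$, the martingale $\sum\gamma_kX_k'$ has second moment at most $R^2(t_j-t_i)\sup_{k>i}\gamma_k$, which tends to zero. Now apply the inequalities of Markov and Doob.

Starting from $m$, assign consecutive windows of indices to the arcs and jumps of $\xi$. An arc of duration $t$ receives a window of clock length between $t$ and $t+\eta$. A jump receives one of clock length between $\eta$ and $2\eta$. Let $m'$ be the last index used.

We require the window of each arc to be quiet. In the window of a jump $z$, we require an index $k$ with $|\gamma_kX_k-z|<\eta$ such that the parts before and after $k$ are quiet. These events are disjoint for different $k$, since $|\gamma_kX_k|\le2\eta$ in a quiet interval. Also $w_k\sim w_m$ for $m<k\le m'$. By (A2), the conditional probability of the requirement is at least
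\[
\tfrac14\sum_k\gamma_ke^{-w_k(J(z)+o(1))}\ge\tfrac\eta4\,e^{-w_m(J(z)+o(1))} .
\]
So all requirements hold with $\prob_m$-probability at least $e^{-w_m(J(\xi)+o(1))}$.

On a quiet interval $(i,j]$ of bounded clock length, with $Y_i$ bounded, Gronwall's inequality gives
\[
|Y_k-\varphi_{t_k-t_i}(Y_i)|\le C\big(\eta+\sup_{l>i}\gamma_l\big),\qquad i<k\le j.
\]
By induction over the windows, $Y$ follows $\xi$ within distance $C(r+\eta)+o(1)$, where $C$ depends only on $\xi$ and $b$. All steps other than the designated jumps have length at most $2\eta+o(1)$, so they do not contribute to the sums of $g$. The assertions follow by taking $r$ and $\eta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exponent}}

Denote the three values in \eqref{eq:lambda} by $\lambda_1,\lambda_2,\lambda_3$, the first taken as an infimum. Loops in $A^\circ$ exist and their pairs lie in $\cB$, so $\lambda_1\le\lambda_2<\infty$. For $(\nu,q)\in\cB$ and $f$ as in the theorem,
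\[
\min_A(-b\cdot\nabla f)\le-\int b\cdot\nabla f\,d\nu=\int\big(f(y)-f(x)\big)\,dq\le\int J\,dq .
\]
Thus $\lambda_3\le\lambda_1$. Now apply Lemma~\ref{lem:sub} with $K=A$, $V\equiv\lambda_2$ and $g=0$. The function $f/(1+2\eps)$ shows that $\lambda_3\ge(\lambda_2-2\eps)/(1+2\eps)$. So the three values agree; call their common value $\lambda$.

For $(\nu,q)\in\cB$ we have $\cI(ds\otimes\nu,ds\otimes q)=\int J\,dq$. For a balanced pair, \eqref{eq:average} shows that the time marginal of $J\,dQ$ dominates $\lambda\,ds$. Hence $\inf\cI=\lambda$. Theorem~\ref{thm:main} now gives the limit and the conditional LDP.

The infimum of $\cI$ is attained, since its level sets are compact. At a minimizer the time marginal of $J\,dQ$ must equal $\lambda\,ds$, so every pair \eqref{eq:average} attains $\lambda_1$. If only one pair $(\nu,q)$ does so, then $(ds\otimes\nu,ds\otimes q)$ is the only zero of the good rate function $\cI-\lambda$. This implies the convergence in probability. \qed

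\subsection{Proof of Theorem \ref{thm:free}}

\noindent\textbf{Upper bound.}
Let $c'<c_0<c$, and let $f\in C_c^\infty((0,1]\times\R^d)$ satisfy $|f|\le c's^\kappa/2$. Then \eqref{eq:onestep} holds with $g=0$ and with $\R^d$ in place of $A$. Indeed, on $\{\gamma|X|\le\delta\}$ the earlier estimate applies for $x$ in a large ball, and outside this ball $f$ vanishes near both $x$ and $y$. As $v$ is slowly varying, the complementary event contributes at most
\[
e^{c's^\kappa w_n}(\gamma/\delta)e^{-c_0v(\delta/\gamma)}=o(\gamma).
\]
The supremum of $-(\kappa+1)\int b\cdot\nabla f\,dM$ over all such $c'$ and $f$ is \eqref{eq:TV}. The space of measures is compact, so Step 3 of Subsection~\ref{sec:upper} gives the upper bound, and the rate function is good.

\medskip
\noindent\textbf{Lower bound.}
Let $M$ have finite rate, and let $\nu_j=NM(E_j\times\cdot)$ for $j\ge2$. Then
\[
2D(\nu_j)\le N|\dv(bM)|(E_j\times\R^d).
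\]
As in Step 1 of Subsection~\ref{sec:lower}, we may therefore assume that $M=\sum_j\mathbf 1_{E_j}ds\otimes\nu_j$ with all $D(\nu_j)$ finite.

We next make each $\nu=\nu_j$ compactly supported in $\R^d$. Let $\chi_R(x)=\chi(x/R)$, where $0\le\chi\le1$ is smooth, equals $1$ for $|x|\le1$, and vanishes for $|x|\ge2$. Since $b$ grows at most linearly,
\[
D(\chi_R\nu)\le D(\nu)+C\nu(R\le|x|\le2R)=D(\nu)+o(1).
\]
Spread the missing mass uniformly along an arc of duration $R$ in $\{|x|>R\}$. Such an arc exists because the set of points whose orbit meets $\{|x|\le R\}$ by time $R$ is compact. This adds at most $1/R$ to $D$, and the resulting measures tend to $\nu$ as $R\to\infty$.

For compactly supported $\nu$, the signed measure $\sigma=\dv(b\nu)$ has total mass zero. Put $q=\sigma^-\otimes\sigma^+/D(\nu)$, or $q=0$ if $\sigma=0$. Then $(\nu,q)$ satisfies the balance equation, and $\int J\,dq=cD(\nu)$.

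Let $A$ be a ball whose interior contains $K_0$ and the supports of all the $\nu_j$. Assumption (A3) holds because $\cC=\R^d$, and the second case of Proposition~\ref{prop:loops} applies. Steps 2 and 3 of Subsection~\ref{sec:lower}, started from the event $\{Y_m\in K_0\}$, now give the lower bound.

Finally, let $\kappa=0$ and let $\nu$ be the second marginal of $M$. Projection does not increase total variation, so \eqref{eq:TV} is at least $cD(\nu)$. Equality holds for $M=ds\otimes\nu$. The contraction principle gives the last assertion. \qed

\subsection{Proof of Theorem \ref{thm:explicit}}

Theorem~\ref{thm:free} applies with $c=\alpha-1$ and $\kappa=1$; its condition on $K_0$ follows from the law of large numbers. The measure $L_n$ differs from the second marginal of $M_n$ by $O(1/t_n)$ in total variation, and $W_n\sim\frac12(\log n)^2$. By the contraction principle, $L_n$ satisfies the LDP at speed $(\log n)^2$ with the good rate function $(\alpha-1)\inf R(M)$, where
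\[
R(M)=\frac12\int s\,d|\dv(bM)|
\]
and $M$ has marginals $ds$ and $\nu$. Let $m$ be the mass of $\nu_0$. When $\pi$ is defined, let $\ell^*$ be its non-decreasing quantile function on $(0,m)$. Then \eqref{eq:I} reads
\begin{equation}\label{eq:quantile}
I(\nu)=(\alpha-1)\int_0^m\frac{s\,ds}{\ell^*(s)} .
\end{equation}

Suppose that $R(M)<\infty$. For $0<s<1$, let $\nu^s$ be the restriction of $M((s,1]\times\cdot)$ to $\R^d\setminus\{0\}$. Then $\nu^s\le\nu_0$, the mass of $\nu^s$ is at least $m-s$, and $D(\nu^s)<\infty$. Mass at the origin does not affect $D$, as $b(0)=0$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
R(M)\ge\int_0^1D(\nu^s)\,ds .
\end{equation}

In the coordinates $(u,\theta)$ we have $b\cdot\nabla=-\partial_u$. Disintegrate $\nu^s$ as $\nu^s_\theta(du)\,\varsigma(d\theta)$. Test its derivative against functions $\sum_if_i(u)\mathbf 1_{B_i}(\theta)$, where the Borel sets $B_i$ are disjoint and the $f_i$, with $|f_i|\le1$, come from a countable dense family. This gives
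\[
\int\|\partial_u\nu_\theta^s\|\,\varsigma(d\theta)\le2D(\nu^s).
\]
So almost every $\nu^s_\theta$ has a density $\rho^s(\cdot,\theta)$ of bounded variation. Since $\nu^s\uparrow\nu_0$ as $s\downarrow0$, the density $\rho$ exists, and $\rho^s\le\rho$ almost everywhere.

We use the coarea formula \cite[Theorem 3.40]{AFP}. For a non-negative integrable function of bounded variation on $\R$, it says that almost every superlevel set is, up to a null set, a finite union of separated intervals, and that the variation is twice the integral of their number over the levels.

Each interval of $\{\rho^s(\cdot,\theta)>h\}$ lies in a chord of $\rho$ at $(\theta,h)$. Fix $t>0$. For the intervals inside a chord of length $\ell$, their total length minus $t$ times their number is at most $(\ell-t)^+$. Summing over the chords and integrating over $\theta$ and $h$, we get
\[
m-s-tD(\nu^s)\le\int(1-t/\ell)^+\pi(d\ell)=\int_0^m\big(1-t/\ell^*(r)\big)^+dr .
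\]
Letting $t\to0$ and then $s\to0$ shows that $\pi(\{0\})=0$. Taking $t=\ell^*(s)$ gives $D(\nu^s)\ge\int_s^mdr/\ell^*(r)$ for $0<s<m$. By \eqref{eq:quantile} and \eqref{eq:fubini}, $(\alpha-1)R(M)\ge I(\nu)$.

Conversely, let $I(\nu)<\infty$. Then $\pi(\{0\})=0$, so $\nu_0$ is a mixture of the uniform distributions on its chords, in which the length has distribution $\pi$. For $s<m$, let $\nu_{(s)}$ be this mixture conditioned on the length being $\ell^*(s)$. The uniform distribution on a chord of length $\ell$ has $D=1/\ell$, so $D(\nu_{(s)})\le1/\ell^*(s)$. For $s>m$, let $\nu_{(s)}$ be the normalized restriction of $\nu$ to $\{0,\infty\}$, for which $D=0$. Then $M=ds\,\nu_{(s)}(dx)$ has the required marginals, and $(\alpha-1)R(M)\le I(\nu)$. In other words, it is optimal to lay down the chords in increasing order of length.

It remains to prove \eqref{eq:fraction}. The set $\{\nu:\nu(A)\ge p\}$ is closed. At most a fraction $\min(1,\ell^{-1}\log r^*)$ of a chord of length $\ell$ lies in $A$. So if $\nu(A)\ge p$ and $I(\nu)<\infty$, the function $a(s)=\min(1,\log r^*/\ell^*(s))$ has integral at least $p$. Since $0\le a\le1$,
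\[
I(\nu)\ge\frac{\alpha-1}{\log r^*}\int_0^ms\,a(s)\,ds\ge\frac{(\alpha-1)p^2}{2\log r^*}.
\]
For the lower bound use the open set $\{\nu:\nu(A^\circ)>p\}$. Put mass slightly more than $p$ uniformly on an arc in $A^\circ$ of duration close to $\log r^*$, and put the rest at the origin. \qed

\subsection{Proof of Corollary \ref{cor:copula}}

Let $0<u<u'$. The $i$-th coordinate of $X$ lies in $(ut,u't)$ exactly when $Z_i$ lies in an interval of length of order $(\log t)^{-1/2}$, located at $(1+o(1))\sqrt{2\alpha\log t}$. By the form of the Gaussian density, two such events, one for each coordinate, hold together with probability $t^{-2\alpha/(1+\varrho)+o(1)}$. The tail of $Z_1+Z_2$ gives the same upper bound for the probability that both coordinates exceed $ut$, and this is $o(t^{-\alpha})$.

Hence (A2) holds with $v=\log$. The function $J$ equals $c:=\alpha-1$ on the positive half-axes, equals $c':=2\alpha/(1+\varrho)-1$ in the open quadrant, and is infinite elsewhere. Note that $\min(c',2c)=2c-\Delta$. Assumptions (A3)--(A5) hold by Remark~\ref{rem:examples}. Write $\Theta(t)$ for the ratio in \eqref{eq:copula}. By Theorem~\ref{thm:exponent}, we must show that $\lambda=\inf\Theta$.

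Along a loop in $A^\circ$, the $i$-th coordinate must jump at least once in every closed time interval of length $\ell_i$. If the loop has no joint jump of both coordinates, its mean cost is at least $c/\ell_1+c/\ell_2=\lim_{t\to\infty}\Theta(t)$. Otherwise cut it cyclically after each joint jump. A piece of duration $t>0$ contains one joint jump, and at least $\lceil t/\ell_i\rceil-1$ jumps of the $i$-th coordinate alone. So it costs at least $t\,\Theta(t)$. This proves $\lambda\ge\inf\Theta$.

Conversely, let $0<t'<t$ and $n_i=\lceil t/\ell_i\rceil$. Since $t'/n_i<\ell_i$, the $i$-th coordinate can move periodically in the interior of its interval, with one jump every $t'/n_i$ units of time. Let both coordinates jump at time $t'$, either jointly or one after the other, whichever is cheaper. This gives a loop in $A^\circ$ of duration $t'$ and cost $t\,\Theta(t)$. Letting $t'\to t$ proves $\lambda\le\Theta(t)$.

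Finally, $\Delta>0$ exactly when $\varrho>1/(2\alpha-1)$. If $\Delta=0$, then $\inf\Theta=c/\ell_1+c/\ell_2$. If $\Delta>0$, choose a multiple $t$ of $\ell_1$ with $\lceil t/\ell_2\rceil-t/\ell_2<\Delta/c$, which is possible whether or not $\ell_1/\ell_2$ is rational. Then $\Theta(t)<c/\ell_1+c/\ell_2$. The infimum is attained because $\Theta$ is lower semicontinuous, tends to infinity at $0$, and has a limit at infinity which exceeds its infimum. \qed

\end{document}
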